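# Modular forms and twisted $\chi_y$-genera for surfaces with $b_+=1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The moduli space $M$ of semistable sheaves of rank $2$ on a projective surface $X$ depends on a polarization. If $p_g(X)>0$, its virtual intersection numbers do not [Mo]. We consider simply connected surfaces with $p_g=0$, that is, with $b_+=1$. Here the intersection numbers jump when the polarization crosses the wall defined by a class $\xi\in H^2(X,\mathbb Z)$.

The Donaldson invariants are the integrals of monomials in the classes $\mu(L)$ and $\mu(p)$. Göttsche [G1] expressed their jump as the constant term in $q$ of $q^{-\xi^2/4}$ times an explicit modular expression. His theorem concerns smooth $4$-manifolds and assumes the conjecture of Kotschick and Morgan [K-M], which reduces it to rational surfaces. See [C], [F-L] for work on this conjecture.

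For projective surfaces the formula was proved without the conjecture by Göttsche, Nakajima and Yoshioka [G-N-Y1], and by [Mo] it holds for all walls. In [G-N-Y2] it was extended to the Euler characteristics $\chi(M,\mu(L))$. The jump of the numbers $\chi(M,\Omega^j)$ had been found by different methods in [G2].

In this paper we determine the wall-crossing of
$$\chi(M,\Omega^j\otimes\mu(L))\qquad\text{for all }j\text{ and all }L .$$
We also allow point classes, and we may twist the tangent bundle by any $\mathrm{spin}^c$ structure. The result is Theorem 3.3. It is again a constant term in $q$, and it is governed by the elliptic integral $v$ defined by
$$\frac{\theta_1(v)}{\theta_4(v)}=\frac{\sum_{k\ \mathrm{odd}}\Lambda^{k^2}y^{k/2}}{\sum_{k\ \mathrm{even}}\Lambda^{k^2}y^{k/2}} ,$$
where $y$ records $j$ and $\Lambda$ records the dimension of $M$.

One limit gives the wall-crossing of all the numbers $\int_M c_j(T_M)\mu(L)^a\mu(p)^r$ (Corollary 3.5). The case $j=0$ of this corollary is the formula of [G1]. As an application we compute all $\chi(M,\Omega^j\otimes\mu(L))$ for the projective plane with odd first Chern class.

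These twisted $\chi_y$-genera were studied in [G-K-W], where formulas are conjectured for $p_g>0$. The integrals in Corollary 3.5 belong to the $N=2^*$ gauge theory, whose $u$-plane integral was analysed by physical methods in [L-L] and by Manschot and Moore [M-M]. The equation for $v$ at $y=1$ is due to [M-M]. In general it is a limit of the blowup formula for framed sheaves of Kuhn, Leigh and Tanaka [K-L-T], which is applied to Vafa–Witten invariants in [A-K-L]. We prove this equation directly. To our knowledge the wall-crossing formula itself is new.

The proof combines the toric localization of [G-N-Y1] with an idea of [G1]: on $\mathbb P_1\times\mathbb P_1$ the wall-crossing terms between the two rulings add up to zero. We apply this also to a blowup of $\mathbb P_1\times\mathbb P_1$. It follows that certain theta quotients are power series in the point class, as in the blowup theorems of [N-Y2] and [K-T]. The same quotients are rational functions of the equivariant parameter, so they are determined by Liouville's theorem. The remaining terms are found by integration with respect to $\log y$.

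## 2. Background material

Throughout, $X$ is a simply connected smooth complex projective surface with $p_g=0$.

**Notation 2.1.** We write $K$ for the canonical class, $\sigma=K^2-8$ for the signature and $p$ for the class of a point. We put $\chi(\xi)=1+\xi(\xi-K)/2$. Let $m$ and $\Lambda$ be indeterminates, and put
$$[z]=e^{z/2}-e^{-z/2},\qquad y=e^{-m},\qquad \Bbbk=\mathbb Q((m)),$$
$$\Pi=\prod_{n>0}(1-\Lambda^{4n}),\qquad \Pi_m=\prod_{n>0}(1-y\Lambda^{4n})(1-y^{-1}\Lambda^{4n}).$$

### 2.1. The invariants

Let $M=M_H(c_1,c_2)$ be the moduli space of $H$-semistable sheaves of rank $2$. Its expected dimension is $d=4c_2-c_1^2-3$. Let $\mathcal E$ be a (possibly twisted) universal sheaf, and let $\pi$ be the projection along $X$. For $\alpha\in H^*(X,\mathbb Q)$ and $\kappa\in H^2(X,\mathbb Q)$ put
$$\mu(\alpha)=\pi_*\big((c_2(\mathcal E)-\tfrac14c_1(\mathcal E)^2)\alpha\big),\qquad 
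\operatorname{ch}(\mathcal D_\kappa)=-\pi_*\big((\operatorname{ch}(\mathcal E)\operatorname{ch}(\mathcal E)^\vee-1)\,e^{\kappa/2}\hat A(X)\big).$$
By Riemann–Roch, $\mathcal D_{-K}$ is the virtual tangent bundle.

**Definition 2.2.** Let $\hat A$ and $\psi$ be the multiplicative classes of the power series $z/[z]$ and $[z+m]/[m]$. For $L,\kappa\in H^2(X,\mathbb Q)$ and $x\in\mathbb Q$ put
$$I(\mathcal E)=\hat A(\mathcal D_{-K})\,\psi(\mathcal D_\kappa)\,e^{\mu(L)+x\mu(p)},\qquad 
\Phi^H_{c_1}=\sum_{c_2}(\Lambda[m])^d\int_{[M]^{\mathrm{vir}}}I(\mathcal E).$$
If there are strictly semistable sheaves, we use the integrals defined in [Mo].

Suppose that there are none, and that $\kappa=-K$ and $x=0$. By the virtual Riemann–Roch theorem [F-G], the coefficient of $\Lambda^d$ in $\Phi^H_{c_1}$ is then
$$y^{-d/2}\sum_j(-y)^j\chi^{\mathrm{vir}}\big(M,\Omega^{j,\mathrm{vir}}\otimes\mu(L)\big).$$
If $\mu(L)$ is not the class of a line bundle, the Riemann–Roch integral serves as the definition of this expression.

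### 2.2. Walls and chambers

A class $\xi\equiv c_1 \pmod 2$ with $-(d+3)\le\xi^2<0$ defines the wall $\xi^\perp$ of type $(c_1,c_2)$.

Let $\mathcal I_1,\mathcal I_2$ be the universal ideal sheaves on $X\times X^{[n_1]}\times X^{[n_2]}$, and let $b$ be an equivariant parameter. We put formally
$$\mathcal E_1=\mathcal I_1e^{(\xi-b)/2},\qquad \mathcal E_2=\mathcal I_2e^{(b-\xi)/2},\qquad N=-R\mathcal Hom_\pi(\mathcal E_1,\mathcal E_2)-R\mathcal Hom_\pi(\mathcal E_2,\mathcal E_1),$$
and define
$$Z_\xi=\sum_{n_1,n_2\ge0}(\Lambda[m])^{4(n_1+n_2)-\xi^2-3}\int_{X^{[n_1]}\times X^{[n_2]}}\frac{I(\mathcal E_1\oplus\mathcal E_2)}{e(N)},\qquad 
\delta_\xi=\operatorname{res}_{b=0}Z_\xi\,db .$$

**Theorem 2.3** ([Mo], §1.3.1 of the arXiv version). *Let $H_+,H_-$ be polarizations which lie on no wall of type $(c_1,c_2)$. Then $\Phi^{H_+}_{c_1}-\Phi^{H_-}_{c_1}$ and $\sum_\xi\delta_\xi$ have the same coefficient of $\Lambda^d$. The sum is over all $\xi\equiv c_1\pmod 2$ with $\xi H_-<0<\xi H_+$.*

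Mochizuki proves this for every polynomial in the slant products of $\operatorname{ch}(\mathcal E)$. He uses the stack of oriented sheaves and the variable $b/2$, and the two resulting factors $2$ cancel.

### 2.3. The partition function

Consider framed sheaves of rank $2$ on $\mathbb P_2$ with $c_2=n$. The torus fixed points of their moduli space are indexed by pairs $\lambda=(\lambda_1,\lambda_2)$ of partitions of total size $n$. By [N-Y1, Theorem 2.11], the multiset $T_\lambda$ of tangent weights consists of

- the $2n$ tangent weights of the Hilbert schemes of $\mathbb C^2$ at $\lambda_1$ and $\lambda_2$,
- $n$ weights of the form $b+i\epsilon_1+j\epsilon_2$ and $n$ of the form $-b+i\epsilon_1+j\epsilon_2$.

It is invariant under $\omega\mapsto\epsilon_1+\epsilon_2-\omega$. Nekrasov's partition function with adjoint matter [N] is
$$\mathcal Z(b,m,\Lambda;\epsilon_1,\epsilon_2)=\sum_\lambda\Lambda^{4|\lambda|}\prod_{\omega\in T_\lambda}\frac{[\omega+m-(\epsilon_1+\epsilon_2)/2]}{[\omega]} .$$
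Let $\mathcal Z_1$ be the analogous sum over single partitions, with the weights of the Hilbert scheme. By [R-W, Theorem 1.3],
$$\log\mathcal Z_1=\sum_{k>0}\frac1k\,\frac{\Lambda^{4k}}{1-\Lambda^{4k}}\,\frac{[km]^2-[k(\epsilon_1-\epsilon_2)/2]^2}{[k\epsilon_1][k\epsilon_2]}. \tag{2.1}$$

### 2.4. Vanishing on ruled surfaces

The following fact goes back to Qin; see [H-L, §5.3].

**Lemma 2.4.** *Let $X\to\mathbb P_1$ have general fibre $F\cong\mathbb P_1$, and let $c_1F$ be odd. For each $c_2$ there is a polarization $H$ such that $\xi H$ has the sign of $\xi F$ for every $\xi$ defining a wall of type $(c_1,c_2)$. For such $H$ the space $M_H(c_1,c_2)$ is empty.*

## 3. Main Theorem

We first introduce the modular forms which occur in the formula.

**Notation 3.1.** Let $q=e^{2\pi i\tau}$, and put
$$\theta_1(z)=\sum_{k\ \mathrm{odd}}(-1)^{k(k-1)/2}q^{k^2/4}e^{kz/2},\qquad \theta_4(z)=\sum_{k\ \mathrm{even}}(-1)^{k(k-1)/2}q^{k^2/4}e^{kz/2},$$
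$$\theta=\theta_4(0),\qquad f=\frac{\theta_1'(0)}{\theta}=\frac{\eta(2\tau)^4}{\eta(\tau)^2},\qquad w=\frac1{4f^2}\Big(1+24\sum_{n>0}\sigma_1^{\mathrm{odd}}(n)q^n\Big).$$
Here $\sigma_1^{\mathrm{odd}}(n)$ is the sum of the odd divisors of $n$. We write $\theta_*,f_*,w_*$ for the values of $\theta,f,w$ at $q^{1/4}=\Lambda$. We also put
$$\vartheta_2=\sum_{k\ \mathrm{odd}}\Lambda^{k^2}e^{km/2},\qquad\vartheta_3=\sum_{k\ \mathrm{even}}\Lambda^{k^2}e^{km/2},$$
$$P=\vartheta_3^4+w\,\vartheta_2^2\vartheta_3^2+\vartheta_2^4,\qquad P_0=P|_{m=0}.$$

We work in the ring
$$\mathcal R=\mathbb Q[[m,\ \Lambda q^{-1/4},\ q^{1/4}]],$$
in which $P$ and $P_0$ have constant term $1$. With $q,\Lambda,m$ as independent variables, we put
$$D=q\frac{\partial}{\partial q},\qquad D_0=\frac\Lambda4\frac{\partial}{\partial\Lambda},\qquad D_m=\frac{\partial}{\partial m}.$$

**Remark 3.2.** We use the following classical identities.

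1. The Wronskian $W=\theta_1'\theta_4-\theta_1\theta_4'$ satisfies $W^2=f^2(\theta_4^4+w\,\theta_1^2\theta_4^2+\theta_1^4)$.
2. $f^2=\sum_{i,j>0\ \mathrm{odd}}i\,q^{ij/2}$.
3. $Dw=-\theta^8/(8f^2)$ and $wf^2=D\log f-2D\log\theta$.
4. $P_0=4f_*^2(w+w_*)$ and $f_*\theta_*^4=\Lambda\Pi^6$.
5. $W_*:=\vartheta_3D_m\vartheta_2-\vartheta_2D_m\vartheta_3=\tfrac12\Lambda[m]\Pi_m\Pi^4$.

Here (1) is the differential equation of Jacobi's function $\mathrm{sn}$, and (2) is Legendre's formula for sums of four triangular numbers. In terms of the theta constants of nome $q$ we have $f=\theta_2\theta_3/2$ and $w=\theta_2^2/\theta_3^2+\theta_3^2/\theta_2^2$, so (3) and (4) are standard relations between these constants. For (5), sum over the sum and the difference of the two indices and apply the triple product formula.

Define the following elements of $\mathcal R$:
$$v=\frac1f\int_0^{\vartheta_2/\vartheta_3}\frac{ds}{\sqrt{1+ws^2+s^4}},\qquad S=\theta\,\Pi_m^{1/2}\Pi^{3/2}P_0^{-1/8},\qquad C=\log\frac{\theta_4(v)\Pi^2}{\vartheta_3S}, \tag{3.1}$$
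$$\begin{aligned}
h&=2\int_0^mD_0v\,dm,& B&=\int_0^m\big(4D_0C+Dv\,D_0v-\tfrac12D_mv\,Dh\big)\,dm,\\
u&=\int_0^m(2B+h\,Dv)\,dm,\qquad& A&=\tfrac12D_0u-\tfrac14h\,Dh .
\end{aligned}\tag{3.2}$$
By Remark 3.2(1), $v$ is the unique solution without constant term of $\theta_1(v)/\theta_4(v)=\vartheta_2/\vartheta_3$.

**Theorem 3.3.** *Let $X$ be a simply connected projective surface with $b_+=1$ and signature $\sigma$. Let $\xi\in H^2(X,\mathbb Z)$, $L,\kappa\in H^2(X,\mathbb Q)$ and $x\in\mathbb Q$. Put*
$$g_\xi=\exp\Big(\frac\xi2\cdot(hL+v\kappa)+A\,L^2+B\,L\kappa+C\,\kappa^2+xu\Big)\,S^\sigma\,\frac{\theta^8\,\Pi^8\,\Pi_m^3}{f^3P^{1/2}P_0^2}.$$
*Then*
$$\delta_\xi=(-1)^{\chi(\xi)}\operatorname{Coeff}_{q^0}\big(q^{-\xi^2/4}g_\xi\big).$$

**Remark 3.4.**

1. Together with Lemma 2.4, the theorem gives $\Phi^H_{c_1}$ in every chamber of every rational surface which has a ruling with $c_1F$ odd.
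2. As a check, put $\zeta=\Lambda q^{-1/4}$. Modulo $q^{1/4}\mathcal R$ we have $[v]=(y^{1/2}+y^{-1/2})\zeta$, $P=\cosh^2(v/2)$ and $e^{8C}=P_0=1+\zeta^2$. Take $X=\mathbb P_1\times\mathbb P_1$ with fibre classes $F,G$, and let $\xi=3F-G$, $\kappa=-K$, $L=0$, $x=0$. The coefficient of $\Lambda^3$ in $\delta_\xi$ is then $y^{3/2}+y^{1/2}+y^{-1/2}+y^{-3/2}$. This is the contribution of the $\mathbb P_3$ of extensions which appears at this wall.

**Corollary 3.5.** *The wall-crossing terms of*
$$\sum_{c_2}\Lambda^d\int_{[M]^{\mathrm{vir}}}c(\mathcal D_\kappa)\,e^{\mu(L)+x\mu(p)}$$
*are given by the formula of Theorem 3.3, with $m=0$ in $v,S,C,P,\Pi_m$, and with $h,u,B,A$ replaced by*
$$\bar h=\frac{\Lambda\Pi^6}{fP_0^{1/2}},\qquad \bar u=-\tfrac12D_0\log(\Pi^4P_0),\qquad \bar B=\bar u-\tfrac12\bar h\,Dv,\qquad \bar A=\tfrac12D_0\bar u-\tfrac14\bar h\,D\bar h .$$

*Proof.* Replace $L,x$ by $L/m,\ x/m^2$ and let $m\to0$. The part of degree $d$ of $[m]^dI(\mathcal E)$ tends to that of $c(\mathcal D_\kappa)e^{\mu(L)+x\mu(p)}$. By (3.2), the series $h/m$, $B/m$ and $u/m^2$ tend to the values at $m=0$ of
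$$2D_0v,\qquad 4D_0C+Dv\,D_0v,\qquad 4D_0C+2Dv\,D_0v .$$

Remark 3.2(1) gives $W(v)=f\theta_4(v)^2P^{1/2}/\vartheta_3^2$. We differentiate the equation for $v$, using the heat equations $D\theta_i=\theta_i''$ and $D_0\vartheta_i=D_m^2\vartheta_i$. This yields
$$D_0v=\frac{D_mW_*}{fP^{1/2}},\qquad Dv=-\frac{W'(v)}{W(v)} .$$
The first equation gives $\bar h$. The second gives
$$4D_0C+2Dv\,D_0v=D_0\log\frac{e^{4C}}{W(v)^2}=D_0\log\frac{\Pi^8}{S^4P},$$
which equals $\bar u$ at $m=0$. The formulas for $\bar B$ and $\bar A$ follow. ∎

**Remark 3.6.** In the corollary replace $L,x$ by $L/\Lambda,\ x/\Lambda^2$, and let $\Lambda\to0$ in each degree in $L$ and $x$. Only the Donaldson invariants survive. By Remark 3.2(3), $g_\xi$ becomes
$$\exp\Big(\frac{\xi L}{2f}+\frac{L^2}2\,\frac{D\log\theta}{f^2}-xw\Big)\frac{\theta^{\sigma+8}}{f^3}.$$
This is the main theorem of [G1], after the substitution $\tau\mapsto\tau+\frac12$ and a change of sign conventions.

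We now apply the theorem to the projective plane.

**Theorem 3.7.** *Let $H$ be the hyperplane class on $\mathbb P_2$, and let $M_n$ be the moduli space of stable sheaves of rank $2$ with $c_1=H$ and $c_2=n$. For every integer $a$,*
$$\begin{aligned}
&\sum_{n\ge1}\Lambda^{4n-4}y^{2-2n}\sum_j(-y)^j\chi\big(M_n,\Omega^j\otimes\mu(aH)\big)\\
&\quad=\operatorname{Coeff}_{q^0}\Bigg(\sum_{\substack{i>0\ \mathrm{odd}\\ k>i\ \mathrm{even}}}(-1)^{\frac{i+k+1}2}q^{\frac{k^2-i^2}4}\,e^{\frac{iah+(3i-k)v}2+a^2A+3aB+8C}\,\frac{\theta^8\Pi^{10}\Pi_m^3}{\vartheta_3f^3P^{1/2}P_0^2}\Bigg).
\end{aligned}$$

*Proof (from Theorem 3.3).* Let $\widehat X$ be the blowup of $\mathbb P_2$ in a point $o$, with exceptional class $E$. Let $\widehat M_n$ be the moduli space on $\widehat X$ with the same Chern classes, for the polarization $H-\varepsilon E$ with $\varepsilon$ small. Both $M_n$ and $\widehat M_n$ are smooth projective fine moduli spaces of dimension $4n-4$.

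The walls between the fibre class $H-E$ and $H$ are defined by the classes $iH-kE$, with $i,k$ as in the statement. By Lemma 2.4 and Theorems 2.3 and 3.3, the generating series for the $\widehat M_n$ is $\vartheta_3/\Pi^2$ times the right hand side. So we must show that the ratio of the series for $\widehat M_n$ and for $M_n$ is $\vartheta_3/\Pi^2$. For $a=0$ this is the blowup formula of [Y], [L-Q]. It remains to show that the ratio does not depend on $a$. The coefficients are polynomials in $a$, so we may take $a$ even.

For a sheaf $V$ in $M_n$ or $\widehat M_n$, let $V^\circ$ be the sheaf on $\mathbb P_2$ which agrees with $V$ away from $o$ and is locally free at $o$. It lies in the open set $M^\circ_{n-l}\subset M_{n-l}$ of sheaves locally free at $o$, for some $l\ge0$. Conversely, every torsion-free modification of $V^\circ$ over $o$ with $c_1=H$ is stable. These modifications depend only on the stalk $V^\circ_o\cong\mathcal O_o^2$. Hence, as in [Y], [L-Q], both spaces are stratified by piecewise trivial fibrations over the $M^\circ_{n-l}$, whose fibres depend on $l$ but not on $n$.

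The restriction of $V(-H)$ to a conic has Euler characteristic $0$. For a general conic it is acyclic, by Flenner's restriction theorem [H-L, Theorem 7.1.1]. The determinant of cohomology therefore defines a divisor $J(V)$ of jumping conics in $\mathbb P_5$. By Riemann–Roch, $J$ is a morphism from $M_n$, respectively $\widehat M_n$, to $\mathbf P=|\mathcal O_{\mathbb P_5}(n-1)|$, with $c_1(J^*\mathcal O(1))=\mu(2H)$.

The divisors $J(V)$ and $J(V^\circ)$ agree outside the hyperplane $H_o$ of conics through $o$. Comparing degrees gives $J(V)=J(V^\circ)+lH_o$. Thus the above fibrations are defined over $\mathbf P$, and adding $lH_o$ is a linear embedding of projective spaces.

By [B-S-Y], the number $\sum_j(-y)^j\chi(\Omega^j\otimes J^*\mathcal O(a/2))$ extends from smooth projective varieties over $\mathbf P$ to an additive invariant of all varieties over $\mathbf P$. Taking the product with a variety multiplies it by the $\chi_{-y}$-genus of that variety. Each of our two series is therefore the series of the $M_n^\circ$ times a series independent of $a$. ∎

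## 4. Proof of the main theorem

The argument runs as follows. We first write $Z_\xi$ as a product of universal series, most of which are derivatives of one function $\mathcal F$. The equality of mixed derivatives gives (3.2). Then we use Lemma 2.4 to show that some combinations of the universal series have no pole at $b=0$, in a suitable sense. This determines them and gives (3.1).

We put
$$c=\coth(b/2),\qquad Y=[b]^2=\frac4{c^2-1},\qquad \rho=\frac{[m+b][m-b]}{[m]^2}=1-\frac Y{[m]^2}.$$
With $b,m,\Lambda$ as independent variables, we write $\partial_b$, $\partial_m$ and $\partial_0=\frac\Lambda4\partial_\Lambda$. Suppose that the coefficients of a series in $\Lambda$ are rational functions of $c$. Its *value at infinity* is then its value at $c=1$.

**Lemma 4.1.** *Expand the factors of $\mathcal Z$ which involve $b$ in powers of $\epsilon_1,\epsilon_2$. Then $\epsilon_1\epsilon_2\log\mathcal Z$ is a power series of the form*
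$$\mathcal F+\frac{\epsilon_1^2+\epsilon_2^2}3\,\mathcal F_\sigma+\frac{(\epsilon_1+\epsilon_2)^2+\epsilon_1\epsilon_2}{12}\,\mathcal F_\chi+O(\epsilon^4),$$
*and the following hold.*

(a) *The coefficients of $\Lambda^{4n}$ in $\mathcal F,\mathcal F_\sigma,\mathcal F_\chi$ are even polynomials in $c$ over $\mathbb Q[[m]]$.*

(b) *The monomials $m^ib^j\Lambda^{4n}$ of $\mathcal F$ satisfy $i+j\ge2$ and $j+4n\ge2$. Those of $\mathcal F_\sigma$ and $\mathcal F_\chi$ satisfy $i+j\ge0$ and $j+4n\ge0$.*

(c) *At infinity, $\partial_m^2\mathcal F=-2\log\Pi_m$, $\ \mathcal F_\sigma=\frac14\log(\Pi_m\Pi^8)$ and $\mathcal F_\chi=-4\log\Pi$.*

(d) *$\partial_b\mathcal F=O(m^4)$.*

*Proof.* Let $Z^0_\xi$ be the term $n_1=n_2=0$ of $Z_\xi$. Suppose that $X$ is toric, and choose equivariant lifts of $\xi,\kappa,L,p$. Denote their restrictions to the $i$-th fixed point by an index $i$, and the tangent weights there by $\epsilon^i_1,\epsilon^i_2$.

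At a fixed point of $X^{[n_1]}\times X^{[n_2]}$, the class $\mathcal D_\kappa$ differs from its value for $n_1=n_2=0$ by the weights $\omega+(\kappa_i-\epsilon_1^i-\epsilon_2^i)/2$. Here $\omega$ runs through $T_{\lambda^i}$, with $b$ replaced by $b-\xi_i$. As in [G-N-Y1, §3], the Bott formula shows that the equivariant version of $Z_\xi/Z_\xi^0$ is
$$\prod_i\mathcal Z\big(b-\xi_i,\ m+\kappa_i/2,\ \Lambda e^{(L_i+xp_i)/4};\ \epsilon_1^i,\epsilon_2^i\big).\tag{4.1}$$
This is a power series in the torus weights, since the Hilbert schemes are compact.

Take $\xi=\kappa=L=0$, and lift $p$ to the class of a fixed point with weights $\epsilon_1,\epsilon_2$. The coefficient of $x$ in the logarithm of (4.1) is then $\partial_0(\epsilon_1\epsilon_2\log\mathcal Z)$. So $\epsilon_1\epsilon_2\log\mathcal Z$ is a power series.

The function $\mathcal Z$ is symmetric in $\epsilon_1,\epsilon_2$ and even in $b$. It is even in $m$ by the symmetry of $T_\lambda$. It is also unchanged if $b,m,\epsilon_1,\epsilon_2$ all change sign. Hence it is even in $(\epsilon_1,\epsilon_2)$, and the expansion has the stated form.

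With $m'=m-(\epsilon_1+\epsilon_2)/2$, each factor of $\mathcal Z$ equals $\cosh(m'/2)+\sinh(m'/2)\coth(\omega/2)$. As $\partial_bc=(1-c^2)/2$, this gives (a). Each factor has order $\ge0$ in $(b,m,\epsilon)$ and order $\ge-1$ in $(b,\epsilon)$, which gives (b).

At $c=1$ the factors involving $\pm b$ become $e^{\pm m'/2}$ and cancel. So $\mathcal Z$ becomes $\mathcal Z_1^2$, and (c) follows by expanding (2.1).

For (d) put $\epsilon_2=-\epsilon_1$. The weights then come in pairs $\pm\omega$, and each pair contributes $1-[m]^2/[\omega]^2$. Modulo $m^4$, the part of $\log\mathcal Z$ which depends on $b$ is a combination of terms $m^2[\omega]^{-2}$ with $\omega=b+i\epsilon_1$. These have no pole at $\epsilon_1=0$, so they do not contribute to $\mathcal F$. ∎

For the rest of this section we *define* the following series by means of $\mathcal F$. All but $U$ lie in $\mathcal K=\Bbbk((b))[[\Lambda]]$, and $U\in\Lambda^{-3}\mathcal K$.
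$$\begin{aligned}
q^{1/4}&=\frac{\Lambda[m]\rho^{1/2}}{[b]}\,e^{-\partial_b^2\mathcal F/2},& v&=\log\frac{[m+b]}{[m-b]}-\partial_b\partial_m\mathcal F,& h&=b-2\partial_b\partial_0\mathcal F,\\
A&=\tfrac12\partial_0^2\mathcal F,& B&=\tfrac12\partial_0\partial_m\mathcal F,& C&=\tfrac18(\partial_m^2\mathcal F-\log\rho),\\
u&=-\tfrac14b^2+\partial_0\mathcal F,& S&=\rho^{1/8}e^{\mathcal F_\sigma},& U&=\frac{Y}{(\Lambda[m])^3}\,e^{\mathcal F_\chi}.
\end{aligned}\tag{4.2}$$
The first three are odd in $b$ and the others are even. The functions of Notation 3.1 are evaluated at this $q^{1/4}$. We will show that the series (4.2) satisfy (3.1) and (3.2).

**Lemma 4.2.** *We have*
$$Z_\xi=(-1)^{\chi(\xi)}q^{-\xi^2/4}\exp\Big(\frac\xi2\cdot(hL+v\kappa)+A\,L^2+B\,L\kappa+C\,\kappa^2+xu\Big)S^\sigma U .$$

*Proof.* For $n_1=n_2=0$, the part of weight $\pm b$ of $N$ has rank $-\chi(\mp\xi)$. That of $\mathcal D_\kappa$ has rank $-(\xi^2\mp\xi\kappa)/2-(\kappa^2-\sigma)/8$. Therefore
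$$Z_\xi^0=(-1)^{\chi(\xi)}\Big(\frac{\Lambda[m]\rho^{1/2}}{[b]}\Big)^{-\xi^2}\Big(\frac{[m+b]}{[m-b]}\Big)^{\xi\kappa/2}\rho^{(\sigma-\kappa^2)/8}\,\frac{Y}{(\Lambda[m])^3}\,e^{b\,\xi L/2-xb^2/4}.$$
For toric $X$, apply the Bott formula on $X$ to the logarithm of (4.1), and set the torus weights to $0$. We obtain
$$\log(Z_\xi/Z_\xi^0)=\int_X\mathcal F\big(b-\xi,\ m+\kappa/2,\ \Lambda e^{(L+xp)/4}\big)+\sigma\mathcal F_\sigma+\mathcal F_\chi .$$
Taylor expansion gives the assertion in this case.

In general, each coefficient of $Z_\xi/Z^0_\xi$ is a universal polynomial in $x$, in $c_2(X)=12-K^2$, and in the intersection numbers of $\xi,\kappa,L,K$. This is the universality theorem [E-G-L, Theorem 4.1], in its form for products of Hilbert schemes [G-N-Y1, §5]. The intersection numbers which occur on toric surfaces are Zariski dense, so the formula holds for all $X$. ∎

**Lemma 4.3.** *The series $b,v,h,A,B,C,u,S$ lie in $\mathcal R$ and satisfy (3.2). Moreover*
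$$\delta_\xi=\operatorname{Coeff}_{q^0}(-4Z_\xi\,Db).$$

*Proof.* Put $\beta=b/m$ and $r=\Lambda/\beta$, so that $m^ib^j\Lambda^k=m^{i+j}\beta^{j+k}r^k$. By Lemma 4.1(b) our series lie in $\mathbb Q[[m,\beta,r]]$, and $b,h,B,u$ are divisible by $m$ in this ring. Also $q^{1/4}$ and $\Lambda q^{-1/4}$ are unit multiples of $r$ and $\beta$. Hence this ring is $\mathcal R$.

Let $\ell=4\log\Lambda$. Differentiating (4.2) shows that the forms
$$-b\,d\log q+2v\,dm+h\,d\ell\qquad\text{and}\qquad -v\,db+8C\,dm+2B\,d\ell$$
are closed, and that
$$du=-\tfrac12h\,db+2B\,dm+2A\,d\ell .$$
We rewrite these facts in the coordinates $q,m,\Lambda$. The first form gives
$$D_mb=-2Dv,\qquad D_0b=-Dh,\qquad D_mh=2D_0v .$$
The second form gives
$$2D_mB=8D_0C+D_mv\,D_0b-D_0v\,D_mb=8D_0C-D_mv\,Dh+2Dv\,D_0v .$$
The formula for $du$ gives $D_mu=h\,Dv+2B$ and $D_0u=\frac12h\,Dh+2A$. Since $h,B,u$ vanish at $m=0$, we obtain (3.2).

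Finally, fix $m$ and $\Lambda$ and consider the two functionals which send $\Psi\,db$ to $\operatorname{res}_{b=0}\Psi\,db$ and to $\operatorname{Coeff}_{q^0}(-4\Psi\,Db)$. Both vanish on exact forms. Both send $db/b$ to $1$, because $b$ is $m\Lambda q^{-1/4}$ times a unit. So they agree on all $b^j\,db$, and by continuity on $Z_\xi\,db$. ∎

As $u\equiv-b^2/4\pmod\Lambda$, the even elements of $\mathcal K$ form the ring $\Bbbk((u))[[\Lambda]]$. We call the elements of its subring
$$\mathcal O=\Bbbk[[u,\Lambda]]$$
*regular*. An even element $\Psi\in\mathcal K$ is regular if and only if $\operatorname{res}_{b=0}u^j\Psi\,du=0$ for all $j\ge0$. We have $\mathcal O\cap\Lambda\mathcal K=\Lambda\mathcal O$. A regular element is a unit of $\mathcal O$ if its reduction modulo $\Lambda$ is nonzero at $b=0$.

**Lemma 4.4.** *The elements $\Lambda f^2U$, $\ \theta/S$ and $fh/\Lambda$ are units of $\mathcal O$. The elements $\Lambda^2w$, $\ \theta_1(v)e^{-C}/S$ and $\theta_4(v)e^{-C}/S$ are regular.*

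*Proof.* Let $X=\mathbb P_1\times\mathbb P_1$ with fibre classes $F,G$, and let $c_1=F+G$. Apply Lemma 2.4 to both rulings. By Theorem 2.3, the sum of the $\delta_\xi$ over $\xi=iF-jG$, with $i,j$ positive and odd, is zero.

For these classes $\xi^2=-2ij$ and $\chi(\xi)$ is even. With $\kappa=0$ and $L=zG$, Lemma 4.2 gives
$$\operatorname{res}_{b=0}\sum_{i,j}q^{ij/2}e^{izh/2+xu}\,U\,db=0 .$$
In each order in $\Lambda$ this is a polynomial identity in $z$ and $x$. We take the coefficient of $z$, and use Remark 3.2(2) and $h=-2\partial_bu$. We obtain
$$\operatorname{res}_{b=0}e^{xu}f^2U\,du=0 .$$
Thus $\Lambda f^2U$ is regular. It is congruent to $\rho/[m]$ modulo $\Lambda$, so it is a unit.

Now blow up a point of $X$, with exceptional class $E$. Take $c_1=F+G+E$ or $c_1=F+G$, and put $L=zG-aE$ and $\kappa=-lE$. Lemma 2.4 again applies to both rulings. The classes between them are $\xi=iF-jG+kE$, with $i,j$ as before and with $k$ odd, respectively even. We have $\chi(\xi)\equiv k(k-1)/2\pmod 2$. The same computation gives
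$$\operatorname{res}_{b=0}e^{xu}f^2U\,R_\nu(a,l)\,du=0\qquad(\nu=1,4),$$
where
$$R_\nu(a,l)=\theta_\nu(ah+lv)\,e^{-a^2A-alB-l^2C}/S .$$
These identities are polynomial in $a,l$ in each order in $\Lambda$, so $a,l$ may be rational numbers or formal variables. The $R_\nu(a,l)$ are even in $b$, and $\Lambda f^2U$ is a unit. So the $R_\nu(a,l)$ and their Taylor coefficients are regular.

The case $(a,l)=(0,1)$ gives the last two assertions. The element $R_4(0,0)=\theta/S$ is a unit, being congruent to $\rho^{-1/8}$. Hence the series
$$\frac{R_1(a,0)}{R_4(a,0)}=\frac{\theta_1(ah)}{\theta_4(ah)}=fh\,a+\frac w6(fh)^3a^3+\cdots$$
has regular coefficients; the expansion comes from Remark 3.2(1). As $fh/\Lambda\equiv[m]\rho^{1/2}b/[b]$, this element is a unit. It follows that $\Lambda^2w$ is regular. ∎

Let $\mathcal G_n\subset\mathcal K$ be the set of series in $\Lambda$ whose coefficients are rational functions of $Y$ with the following poles on $\mathbb P_1$: an arbitrary pole at $Y=0$, a pole of order at most $n$ at $Y=[m]^2$, and no others.

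By Lemma 4.1(a), $\mathcal F,\mathcal F_\sigma,\mathcal F_\chi\in\mathcal G_0$. Furthermore
$$q^{1/2}=\Lambda^2\,\frac{[m]^2\rho}{Y}\,e^{-\partial_b^2\mathcal F}$$
lies in $\mathcal G_0$ and has the value $-\Lambda^2$ at infinity. Since $w$ and $f^2$ are odd in $q^{1/2}$, their values at infinity are $-w_*$ and $-f_*^2$. Hence $P_0=4f_*^2(w+w_*)$ lies in $\mathcal O\cap\mathcal G_1$, vanishes at infinity, and is congruent to $1/\rho$ modulo $\Lambda$.

**Lemma 4.5.** *Every element of $\mathcal O\cap\mathcal G_n$ is a polynomial of degree at most $n$ in $P_0$, with coefficients in $\Bbbk[[\Lambda]]$.*

*Proof.* The reduction modulo $\Lambda$ of a regular element has no pole at $Y=0$. For an element of $\mathcal O\cap\mathcal G_n$ it is therefore a polynomial of degree at most $n$ in $1/\rho$. Subtract the same polynomial in $P_0$, divide by $\Lambda$, and repeat. ∎

**Lemma 4.6.** *We have $\theta_1(v)=\vartheta_2\,e^CS/\Pi^2$ and $\theta_4(v)=\vartheta_3\,e^CS/\Pi^2$.*

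*Proof.* Put
$$\gamma_\pm=\pm q^{1/4}e^{\pm v/2}=\Lambda\,\frac{[b\pm m]}{[b]}\exp\big(-\tfrac12\partial_b^2\mathcal F\mp\tfrac12\partial_b\partial_m\mathcal F\big).$$
The coefficients of $\gamma_\pm$ are polynomials in $c$. The substitution $c\mapsto-c$ exchanges $\gamma_+$ and $\gamma_-$, and their values at infinity are $\Lambda e^{\pm m/2}$.

Now $\theta_1(v)$ and $\theta_4(v)$ are the sums of
$$\gamma_+^{k(k+1)/2}\gamma_-^{k(k-1)/2}\tag{4.3}$$
over odd and even $k$ respectively. So they lie in $\mathcal G_0$, with values $\vartheta_2$ and $\vartheta_3$ at infinity.

The element $e^CS=\exp(\frac18\partial_m^2\mathcal F+\mathcal F_\sigma)$ is a unit of $\mathcal G_0$. By Lemma 4.1(c) its value at infinity is $\Pi^2$. By Lemmas 4.4 and 4.5 the quotients $\theta_\nu(v)e^{-C}/S$ do not depend on $b$, so they equal their values at infinity. ∎

**Lemma 4.7.** *We have*
$$S^8=\frac{\theta^8\,\Pi_m^4\Pi^{12}}{P_0},\qquad U=\frac{\Pi^4\Pi_m^2}{\Lambda[m]f^2P_0}.$$

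*Proof.* Both $\theta^8/S^8$ and $1/(\Lambda[m]f^2U)$ are regular by Lemma 4.4. By (4.2) each is $1/\rho$ times an element of $\mathcal G_0$, so each lies in $\mathcal G_1$ and vanishes at infinity. By Lemma 4.5 they are multiples of $P_0$ by elements of $\Bbbk[[\Lambda]]$. To find these factors we compute $\rho P_0$ at infinity.

We expand in the local coordinate $t=e^{-b}=(c-1)/(c+1)$. Let $\varphi-[m]^2$ be the coefficient of $t$ in $\mathcal F$, and let a prime denote the derivative in $m$. Then
$$\gamma_\pm=\Lambda e^{\pm m/2}\big(1+\tfrac12(-\varphi\pm\varphi')t+O(t^2)\big).$$
By (4.3),
$$\theta_1(v)=\vartheta_2+(\varphi'\vartheta_2'-2\varphi\vartheta_2'')t+O(t^2),$$
and the same holds for $\theta_4(v)$ with $\vartheta_3$ in place of $\vartheta_2$.

The quotient of the two is independent of $t$ by Lemma 4.6. Hence $\varphi'W_*=2\varphi W_*'$, so $\varphi/W_*^2$ is independent of $m$. Lemma 4.1(d) gives $\varphi=m^2+O(m^4)$. With Remark 3.2(5) we conclude that
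$$\varphi=[m]^2\,\Pi_m^2/\Pi^4 .$$

Next, $q^{1/2}=-\gamma_+\gamma_-=-\Lambda^2(1-\varphi t+O(t^2))$. By Remark 3.2(3) and (4), this gives $P_0=-\theta_*^8\varphi t+O(t^2)$. Since $\rho=-1/([m]^2t)+O(1)$, the value of $\rho P_0$ at infinity is
$$\theta_*^8\,\Pi_m^2/\Pi^4 .$$
By Lemma 4.1(c), the values at infinity of $\rho\,\theta^8/S^8$ and of $\rho/(\Lambda[m]f^2U)$ are
$$\frac{\theta_*^8}{\Pi_m^2\Pi^{16}}\qquad\text{and}\qquad\frac{\Lambda^2\Pi^4}{f_*^2}=\frac{\theta_*^8}{\Pi^8}.$$
Dividing by the value of $\rho P_0$ gives the two factors. ∎

Lemmas 4.6 and 4.7 prove (3.1). It remains to compute $Db$.

**Lemma 4.8.** *We have*
$$-4Db=\frac{\Lambda[m]\,\Pi_m\Pi^4\,\theta^8}{fP^{1/2}P_0}.$$

*Proof.* By Lemma 4.4 the element
$$Q=\Lambda f\,\partial_bw=-\frac12\,\frac{fh}\Lambda\,\frac{d(\Lambda^2w)}{du}$$
is regular. As $(\partial_bY)^2=Y(Y+4)$, we have
$$Q^2=\frac{f^2}{\Lambda^2}\,Y(Y+4)\Big(\frac{d(\Lambda^2w)}{dY}\Big)^2 .$$
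Here $\Lambda^2w\in\mathcal G_1$, and $f^2/\Lambda^2$ is $\rho/Y$ times an element of $\mathcal G_0$. So $Q^2$ lies in $\mathcal G_3$, vanishes to second order at infinity, and vanishes at $Y=-4$.

The series $P_0$ has a simple zero at infinity and is nonzero at $Y=-4$. By Lemma 4.5, $Q^2/P_0^2$ is therefore a linear polynomial in $P_0$ which vanishes at $Y=-4$.

The series $P$ is also a linear polynomial in $P_0$, with invertible leading coefficient. By Remark 3.2(1) and Lemma 4.6,
$$W(v)^2=f^2\,(e^CS/\Pi^2)^4\,P .\tag{4.4}$$
At $Y=-4$, that is at $c=0$, we have $\gamma_+=\gamma_-$. The terms $k$ and $-k$ of $\theta_\nu'(v)$ then cancel by (4.3). So $W(v)$ vanishes there, and hence so does $P$. Therefore $Q^2/(P_0^2P)$ is independent of $b$.

We evaluate it at infinity. There (4.4) reads $W_*^2=-f_*^2P$. Also $\partial_b\log P_0=-1$ there, so that $Q^2/P_0^2=-\Lambda^2/(16f_*^2)$. Thus $Q^2=\Lambda^2P_0^2P/(16W_*^2)$. Comparing signs modulo $\Lambda$ at $b=0$, we get
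$$f\,\partial_bw=\frac{P^{1/2}P_0}{4W_*}.$$
Since $Db=Dw/\partial_bw$, the lemma follows from Remark 3.2(3) and (5). ∎

By Lemmas 4.7 and 4.8,
$$-4U\,Db=\frac{\theta^8\,\Pi^8\,\Pi_m^3}{f^3P^{1/2}P_0^2}.$$
Together with Lemmas 4.2 and 4.3, this proves Theorem 3.3. ∎

## 5. Possible generalizations

The natural next step is the elliptic genus, in which $[z]$ is replaced by a Jacobi theta function. We have not been able to settle this case. The argument of Lemma 4.4 uses no special property of $[z]$, and in Lemma 4.5 rational functions would be replaced by elliptic ones. However, there is then no point at infinity where the partition function reduces to rank one. We do not know how to find the factor of $S$ which is independent of $b$.

One also expects a version of Theorem 3.3 for irregular surfaces with $p_g=0$. There the integral over the Picard variety should bring in the third derivatives of $\mathcal F$.

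Finally, the invariants of Definition 2.2 use the Gieseker compactification, and our theorem is restricted to projective surfaces. Apart from the orientation sign, however, its right hand side involves only the intersection form and the classes $\xi$, $L$ and $\kappa$. It is therefore a candidate for the wall-crossing formula of gauge-theoretic analogues of these invariants on all smooth simply connected $4$-manifolds with $b_+=1$.

## References

[A-K-L] N. Arbesfeld, M. Kool, T. Laarakker, *Vafa–Witten invariants from wall-crossing for framed sheaves*, arXiv:2602.07898.

[B-S-Y] J.-P. Brasselet, J. Schürmann, S. Yokura, *Hirzebruch classes and motivic Chern classes for singular spaces*, J. Topol. Anal. 2 (2010).

[C] B. Chen, *A smooth compactification of the moduli space of instantons and its application*, arXiv:math/0204287.

[E-G-L] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).

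[F-G] B. Fantechi, L. Göttsche, *Riemann–Roch theorems and elliptic genus for virtually smooth schemes*, Geom. Topol. 14 (2010).

[F-L] P. Feehan, T. Leness, *An SO(3)-monopole cobordism formula relating Donaldson and Seiberg–Witten invariants*, Mem. Amer. Math. Soc. 256 (2018).

[G1] L. Göttsche, *Modular forms and Donaldson invariants for 4-manifolds with $b_+=1$*, J. Amer. Math. Soc. 9 (1996).

[G2] L. Göttsche, *Change of polarization and Hodge numbers of moduli spaces of torsion free sheaves on surfaces*, Math. Z. 223 (1996).

[G-K-W] L. Göttsche, M. Kool, R. A. Williams, *Verlinde formulae on complex surfaces: K-theoretic invariants*, Forum Math. Sigma 9 (2021).

[G-N-Y1] L. Göttsche, H. Nakajima, K. Yoshioka, *Instanton counting and Donaldson invariants*, J. Differential Geom. 80 (2008).

[G-N-Y2] L. Göttsche, H. Nakajima, K. Yoshioka, *K-theoretic Donaldson invariants via instanton counting*, Pure Appl. Math. Q. 5 (2009).

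[H-L] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[K-M] D. Kotschick, J. Morgan, *SO(3)-invariants for 4-manifolds with $b_2^+=1$, II*, J. Differential Geom. 39 (1994).

[K-L-T] N. Kuhn, O. Leigh, Y. Tanaka, *The blowup formula for the instanton part of Vafa–Witten invariants on projective surfaces*, arXiv:2205.12953.

[K-T] N. Kuhn, Y. Tanaka, *A blowup formula for virtual enumerative invariants on projective surfaces*, arXiv:2107.08155.

[L-L] J. M. F. Labastida, C. Lozano, *Duality in twisted N=4 supersymmetric gauge theories in four dimensions*, Nuclear Phys. B 537 (1999).

[L-Q] W.-P. Li, Z. Qin, *On blowup formulae for the S-duality conjecture of Vafa and Witten*, Invent. Math. 136 (1999).

[M-M] J. Manschot, G. Moore, *Topological correlators of SU(2), $N=2^*$ SYM on four-manifolds*, arXiv:2104.06492.

[Mo] T. Mochizuki, *Donaldson type invariants for algebraic surfaces*, Lecture Notes in Math. 1972, Springer, 2009; arXiv:math/0210211.

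[N-Y1] H. Nakajima, K. Yoshioka, *Instanton counting on blowup I*, Invent. Math. 162 (2005).

[N-Y2] H. Nakajima, K. Yoshioka, *Perverse coherent sheaves on blowup III*, Kyoto J. Math. 51 (2011).

[N] N. Nekrasov, *Seiberg–Witten prepotential from instanton counting*, Adv. Theor. Math. Phys. 7 (2003).

[R-W] E. Rains, S. O. Warnaar, *A Nekrasov–Okounkov formula for Macdonald polynomials*, J. Algebraic Combin. 48 (2018).

[Y] K. Yoshioka, *The Betti numbers of the moduli space of stable sheaves of rank 2 on $\mathbb P^2$*, J. Reine Angew. Math. 453 (1994).
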